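\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Absolute continuity via the heat kernel]{A heat kernel proof of absolute continuity for the periodic Schr\"odinger operator in transversal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krupchyk and Uhlmann that a periodic Schr\"odinger operator on $\R^n$, $n\ge 3$, has no eigenvalues if its potential is in $L^{n/2}_{\loc}$ and its metric is smooth and conformal to a product with a Euclidean line. For a real potential the spectrum is purely absolutely continuous. The original proof rests on spectral cluster estimates, uniform resolvent estimates and Littlewood--Paley theory. None of these is used here. The key inequality comes from the classical heat parametrix at complex times and the Sobolev embedding on the circle.
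\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator
\[
H=-\Delta_g+q\quad\text{in}\quad L^2(\R^n;|g|^{1/2}dx),\quad n\ge 3,
\]
where $g$ is a smooth Riemannian metric, $|g|=\det(g_{jk})$, and $q\in L^{n/2}_{\loc}(\R^n;\C)$. Both $g$ and $q$ are periodic with respect to $2\pi\Z^n$. With $D_{x_j}=-i\p_{x_j}$, the operator is defined by the closed sectorial form
\begin{equation}
\label{eq_form}
h[u,v]=\int_{\R^n}\big(g^{jk}D_{x_k}u\,\overline{D_{x_j}v}+qu\overline v\big)|g|^{1/2}dx,\quad u,v\in H^1(\R^n),
\end{equation}
see Appendix \ref{sec_app}. It is self-adjoint when $q$ is real.

Most results on the absolute continuity of the spectrum of $H$ use the method of complex quasimomenta, due to Thomas \cite{Thomas}. For the Euclidean metric, potentials in $L^{n/2}_{\loc}$ were reached by Birman and Suslina \cite{BS} when $n=3,4$, and by Shen \cite{Shen} for all $n\ge3$. Smooth metrics in two dimensions were treated by Morame \cite{Morame}. In higher dimensions the statement for a general smooth metric is a conjecture, see the survey \cite{Kuchment}. It is known for operators invariant under a reflection, by the work of Friedlander \cite{Friedlander} and of Tikhomirov and Filonov \cite{TF}.

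Krupchyk and Uhlmann \cite{KU} considered metrics of the form
\begin{equation}
\label{eq_metric}
g(x_1,x')=c(x)\begin{pmatrix}1&0\\0&g_0(x')\end{pmatrix},
\end{equation}
with $c$ smooth and positive and $g_0$ a smooth metric on $\R^{n-1}$. Our aim is to give a simpler proof of their theorem.

\begin{thm}[Krupchyk--Uhlmann]
\label{thm_main}
Suppose that $n\ge3$, that the smooth metric $g$ has the form \eqref{eq_metric}, and that $g$ and $q\in L^{n/2}_{\loc}(\R^n;\C)$ are $2\pi\Z^n$--periodic. Then the operator $H$ associated with \eqref{eq_form} has no eigenvalues. If $q$ is real, its spectrum is purely absolutely continuous.
\end{thm}

\begin{rem}
The proof quotes only textbook material: Sobolev embeddings, elliptic regularity in $L^2$, the Riesz--Thorin theorem, basic facts on forms and direct integrals, and two theorems of analytic perturbation theory stated in Appendix \ref{sec_app}.
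\end{rem}

The proof in \cite{KU} combines the spectral cluster estimates of Sogge \cite{Sogge}, the uniform resolvent estimates of \cite{DKS_res}, \cite{BSSY}, \cite{KU_res}, and a Littlewood--Paley decomposition. The shortest earlier argument for an estimate of the same kind that we know of is due to Dos Santos Ferreira, Kenig and Salo \cite{DKS}. They obtain a Carleman estimate on a cylinder from Sogge's endpoint estimate on the cross-section and the Hardy--Littlewood--Sobolev inequality. For the flat metric, Danilov \cite{Danilov} uses the Tomas--Stein theorem in the transversal variables. Filonov and Kachkovskiy \cite{FK} use Sogge's estimates to treat periodic potentials on cylinders, with integrability exponent larger than $n/2$. Each of these arguments starts from a deep estimate of Fourier restriction type. We show that no such estimate is needed.

Here is an outline of the proof. Throughout, we write
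\[
d=n-1,\qquad p=\frac{2n}{n-2},\qquad p'=\frac{2n}{n+2},\qquad \eps=\frac1{2n}.
\]
Standard reductions lead to the operator
\[
\Big(D_{x_1}+\frac12+i\tau\Big)^2+A+V\quad\text{on}\quad \T\times M,
\]
which must be shown to be injective for large $\tau$. Here $\T=\R/2\pi\Z$, $M=(\T^d,g_0)$, $V\in L^{n/2}$, and $A$ is the Laplacian of $M$ with a real quasimomentum. On a Fourier mode in $x_1$, the free operator acts as $A+\zeta^2$, where $\zeta=\mu+i\tau$ and $\mu\in\Z+\frac12$. The main step is the inequality
\begin{equation}
\label{eq_intro}
|\mu|^{2/n}\|v\|_{L^p(M)}^2\le C\big\||A+\zeta^2|^{1/2}v\big\|_{L^2(M)}^2 .
\end{equation}
Its weight is exactly that of the embedding $H^{1/n}(\T)\subset L^p(\T)$, so the modes can be summed at once.

To prove \eqref{eq_intro}, we integrate the heat semigroup $e^{-zA}$ along a complex ray. The Euclidean bound $\|e^{-zA}\|_{L^{p'}\to L^p}\le C|z|^{-1+1/n}$ is integrable at the origin, and it would give \eqref{eq_intro} with a factor $(|\zeta|/|\mu|)^{1/n}$ to spare. We spend this factor on turning the ray away from the imaginary axis. On the new ray the Gaussian $e^{-\operatorname{dist}(x,y)^2/4z}$ is negligible off the diagonal, and so the usual heat parametrix gives the Euclidean bound.

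The separate ingredients have precedents. The parametrix is that of Minakshisundaram and Pleijel \cite{MP}. Complex times in heat kernel asymptotics appear in \cite{Kannai}, and Lemma \ref{lem_heat} below is a weak relative of the dispersive estimate of Burq, G\'erard and Tzvetkov \cite{BGT}. Integrating a dispersive bound to estimate a resolvent goes back to Kato \cite{Kato_wave}; for related uses see \cite{COSY} and \cite{BO}. In the flat case the spare factor is visible in \cite{Danilov} and \cite{Haberman}. The norm used in Section \ref{sec_proof} and the final step by polar decomposition are those of \cite{Danilov} and \cite{FK}. What we believe to be new is the derivation of \eqref{eq_intro} from the heat parametrix alone, and the resulting elementary proof at the critical exponent.

Section \ref{sec_conf} reduces the theorem to a statement about the product metric. Inequality \eqref{eq_intro} is proved in Section \ref{sec_transv}, and the proof of the theorem is completed in Section \ref{sec_proof}. Appendix \ref{sec_app} recalls the Floquet decomposition and Thomas's argument.

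\section{Reduction to the product metric}
\label{sec_conf}

For $\theta=(\theta_1,\theta')\in\C^n$, let
\begin{equation}
\label{eq_fibre}
H(\theta)=|g|^{-1/2}(D_{x_j}+\theta_j)|g|^{1/2}g^{jk}(D_{x_k}+\theta_k)+q
\end{equation}
act on those $u\in H^1(\T^n)$ for which $H(\theta)u\in L^2(\T^n)$. By Proposition \ref{prop_Thomas}, it is enough to find, for each $\lambda\in\C$ and $\theta'\in\R^{d}$, one $\theta_1\in\C$ for which $H(\theta)-\lambda$ is injective. We fix $\lambda$ and $\theta'$.

Since $c=g_{11}$, both $c$ and $g_0$ are periodic. Put $\tilde g=c^{-1}g$ and $\phi=c^{(n-2)/4}$. From $\Delta_gu=(c\phi^2)^{-1}\operatorname{div}_{\tilde g}(\phi^2\nabla_{\tilde g}u)$ we get the usual conformal identity, used in the same way in \cite{KU},
\[
c\phi\,(-\Delta_g+q-\lambda)u=(-\Delta_{\tilde g}+V)(\phi u),\quad u\in H^1_{\loc}(\R^n),
\]
where $V=c(q-\lambda)+\phi^{-1}\Delta_{\tilde g}\phi\in L^{n/2}(\T^n)$. Conjugation by $e^{ix\cdot\theta}$ gives
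\[
c\phi\,(H(\theta)-\lambda)u=(H_0(\theta)+V)(\phi u),\qquad H_0(\theta)=(D_{x_1}+\theta_1)^2+A,
\]
for $u\in H^1(\T^n)$. Here
\[
A=e^{-ix'\cdot\theta'}(-\Delta_{g_0})e^{ix'\cdot\theta'}
\]
is a non-negative self-adjoint elliptic operator on $M=(\T^d,g_0)$. In Sections \ref{sec_transv} and \ref{sec_proof}, integrals are taken with respect to the volume elements of $g_0$ and $\tilde g$, and constants $C$ depend only on $n$, $g_0$ and $\theta'$.

Set $\theta_\tau=(\frac12+i\tau,\theta')$. As multiplication by $\phi$ preserves $H^1(\T^n)$, Theorem \ref{thm_main} is a consequence of the following statement.

\begin{prop}
\label{prop_inj}
Let $V\in L^{n/2}(\T^n;\C)$. If $\tau>0$ is large enough, then $u=0$ is the only solution in $H^1(\T^n)$ of $(H_0(\theta_\tau)+V)u=0$.
\end{prop}

\section{Estimates on the transversal torus}
\label{sec_transv}

In this section $x$ and $y$ are points of $M$, and $\|\cdot\|_s$ is the norm of $L^s(M)$. We work with complex times in the set
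\[
\Omega=\Big\{z\in\C:\ 0<|z|<1,\ \ \Re\frac1z\ge\frac12|z|^{-\eps}\Big\}.
\]
If $z\in\Omega$, then $\Re z>0$, and $sz\in\Omega$ for $0<s\le1$.

\begin{lem}
\label{lem_heat}
For $z\in\Omega$ and $f\in C^\infty(M)$ we have
\begin{equation}
\label{eq_disp}
\|e^{-zA}f\|_p\le C|z|^{-1+1/n}\|f\|_{p'}.
\end{equation}
\end{lem}

\begin{proof}
The operator $e^{-zA}$ is a contraction on $L^2(M)$. By the Riesz--Thorin theorem with parameter $2/n$, it suffices to prove that
\begin{equation}
\label{eq_disp_infty}
\|e^{-zA}f\|_\infty\le C|z|^{-d/2}\|f\|_1,\quad z\in\Omega.
\end{equation}

We recall the heat parametrix, see \cite{MP} or \cite[Section 3.2]{Rosenberg}. Near the diagonal of $M\times M$, let $r$ be the distance from $x$ to $y$, let $J(x,y)$ be the volume density in normal coordinates centered at $y$, and put $G=(4\pi z)^{-d/2}e^{-r^2/4z}$. With $\Delta=\Delta_{g_0}$ acting in $x$, a computation in polar normal coordinates gives
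\[
(\p_z-\Delta)(z^lGa)=z^{l-1}G\Big(l+r\p_r+\frac{r\p_rJ}{2J}\Big)a-z^lG\Delta a
\]
for smooth $a=a(x,y)$. Define smooth functions near the diagonal by
\[
a_0=J^{-1/2},\qquad a_l=J^{-1/2}\int_0^1s^{l-1}(J^{1/2}\Delta a_{l-1})(\gamma(s),y)\,ds,
\]
where $\gamma:[0,1]\to M$ is the shortest geodesic from $y$ to $x$. The bracket above annihilates $a_0$ when $l=0$, and sends $a_l$ to $\Delta a_{l-1}$ when $l\ge1$. Hence
\begin{equation}
\label{eq_MP}
(\p_z-\Delta)\Big(G\sum_{l=0}^{3d}z^la_l\Big)=-z^{3d}G\Delta a_{3d}.
\end{equation}

Let $\chi(x,y)$ be a smooth cutoff, supported close to the diagonal and equal to $1$ near it. On its support we may regard $x-y$ as a small vector in $\R^d$. Let $E(z)$ and $R(z)$ be the operators with kernels
\[
E(z,x,y)=\chi\,e^{-i\theta'\cdot(x-y)}\,G\sum_{l=0}^{3d}z^la_l,\qquad R(z,x,y)=(\p_z+A_x)E(z,x,y).
\]
Assume that $\Re z>0$ and $|z|<1$. Since $|e^{-r^2/4z}|\le1$, we have
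\begin{equation}
\label{eq_E}
|E(z,x,y)|\le C|z|^{-d/2}.
\end{equation}
By \eqref{eq_MP}, the kernel of $R(z)$ is the sum of $z^{3d}G$ times a fixed smooth function and a term coming from $[A_x,\chi]$. The second term is supported away from the diagonal, where $|e^{-r^2/4z}|\le e^{-\delta\Re(1/z)}$ for a fixed $\delta>0$. Each derivative in $x$ costs at most a factor $C|z|^{-1}$, and $d/2+2d+1\le 3d$. Therefore
\[
|(1+A_x)^dR(z,x,y)|\le C\rho(z),\qquad \rho(z)=1+|z|^{-3d}e^{-\delta\Re(1/z)}.
\]
The Sobolev embedding and elliptic regularity give $\|v\|_\infty\le C\|(1+A)^dv\|_2$. It follows that, whenever $\Re w\ge0$,
\begin{equation}
\label{eq_R}
\|e^{-wA}R(z)f\|_\infty\le C\|(1+A)^dR(z)f\|_2\le C\rho(z)\|f\|_1 .
\end{equation}

As $z\to0$ through positive values, $E(z)f\to f$ uniformly, because $a_0=1$ on the diagonal. Thus for $0<z<1$ Duhamel's formula reads
\begin{equation}
\label{eq_Duhamel}
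e^{-zA}f=E(z)f-z\int_0^1e^{-(1-s)zA}R(sz)f\,ds .
\end{equation}
The function $\rho(sz)$ is bounded for $0<s\le1$ and $z$ in a compact subset of the half-disc $\{\Re z>0,\ |z|<1\}$. So both sides of \eqref{eq_Duhamel} are holomorphic $L^2(M)$--valued functions in the half-disc, and the formula holds there.

Finally, $\rho$ is bounded on $\Omega$, since there $e^{-\delta\Re(1/z)}\le e^{-\delta|z|^{-\eps}/2}$. If $z\in\Omega$, then $sz\in\Omega$ in \eqref{eq_Duhamel}, and \eqref{eq_disp_infty} follows from \eqref{eq_E} and \eqref{eq_R}.
\end{proof}

\begin{prop}
\label{prop_transv}
There are constants $C$ and $\tau_0>1$ such that, for all $\zeta=\mu+i\tau$ with $\mu\in\R$, $|\mu|\ge\frac12$ and $\tau\ge\tau_0$,
\begin{equation}
\label{eq_transv}
|\mu|^{2/n}\|v\|_p^2\le C\big\||A+\zeta^2|^{1/2}v\big\|_2^2,\quad v\in C^\infty(M).
\end{equation}
\end{prop}

\begin{proof}
For $\omega\ge0$ we have
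\begin{equation}
\label{eq_factor}
|\omega^2+\zeta^2|=|\mu+i(\tau-\omega)|\,|\mu+i(\tau+\omega)|,
\end{equation}
so we may assume that $\mu\ge\frac12$. By duality and the inequality
\[
|(v,f)|\le\big\||A+\zeta^2|^{1/2}v\big\|_2\,\big\||A+\zeta^2|^{-1/2}f\big\|_2,
\]
it is enough to show that
\begin{equation}
\label{eq_dual}
\big(|A+\zeta^2|^{-1}f,f\big)\le C\mu^{-2/n}\|f\|_{p'}^2,\quad f\in C^\infty(M).
\end{equation}

We enlarge the real part of $\zeta$ by setting
\[
\nu=\mu^{1-\eps}|\zeta|^\eps,\qquad \kappa=\nu+i\tau .
\]
Then $\mu\le\nu\le|\zeta|$ and $|\zeta|\le|\kappa|\le2|\zeta|$, and so $\nu\ge\frac12|\kappa|^\eps$. Consequently $t/\kappa\in\Omega$ for $0<t\le1$. We choose $\tau_0=(8/\eps)^{1/\eps}$, so that $\nu\ge4/\eps$.

We claim that
\begin{equation}
\label{eq_scalar}
\Re\int_0^1t^{-\eps}e^{-tw}\,dt\ge\frac{\eps\nu^\eps}{2|w|}\quad\text{when}\quad \Re w\ge\nu .
\end{equation}
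Indeed, the integral over $(0,\infty)$ equals $\Gamma(1-\eps)w^{\eps-1}$. Its real part is at least $\sin(\pi\eps/2)|w|^{\eps-1}\ge\eps\nu^\eps/|w|$. After one integration by parts, the integral over $(1,\infty)$ has modulus at most $2e^{-\nu}/|w|\le\eps/(2|w|)$. This proves \eqref{eq_scalar}.

Take $w=\kappa+\omega^2/\kappa$. Then $\Re w\ge\nu$, and by \eqref{eq_factor},
\[
|\kappa w|=|\omega^2+\kappa^2|\le(\nu/\mu)^2|\omega^2+\zeta^2|.
\]
Hence \eqref{eq_scalar} gives
\[
\frac1{|\omega^2+\zeta^2|}\le\frac2\eps\,\frac{(\nu/\mu)^2}{|\kappa|\nu^\eps}\,\Re\int_0^1t^{-\eps}e^{-t\kappa}e^{-t\omega^2/\kappa}\,dt .
\]
We integrate this against the spectral measure of $f$ for $\sqrt A$, and apply \eqref{eq_disp} with $z=t/\kappa$. Since $1/n=2\eps$, we obtain
\begin{align*}
\big(|A+\zeta^2|^{-1}f,f\big)
&\le C\,\frac{(\nu/\mu)^2}{|\kappa|\nu^\eps}\int_0^1t^{-\eps}e^{-t\nu}\Big(\frac{|\kappa|}t\Big)^{1-2\eps}dt\ \|f\|_{p'}^2\\
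&\le C\,\Gamma(\eps)\,(\nu/\mu)^2\,(|\kappa|\nu)^{-2\eps}\,\|f\|_{p'}^2 .
\end{align*}
Now $(\nu/\mu)^2=(|\zeta|/\mu)^{2\eps}$ and $|\kappa|\nu\ge|\zeta|\mu$. Thus $(\nu/\mu)^2(|\kappa|\nu)^{-2\eps}\le\mu^{-4\eps}=\mu^{-2/n}$, which is \eqref{eq_dual}.
\end{proof}

\begin{rem}
If Sogge's theorem is granted, as it is in \cite{KU} and \cite{DKS}, this whole section shrinks to one line. By \cite{Sogge}, the spectral projection of $\sqrt A$ onto $[m,m+1)$ maps $L^{p'}(M)$ to $L^2(M)$ with squared norm at most $C(1+m)^{1-2/n}$. In view of \eqref{eq_factor}, the estimate \eqref{eq_dual} then follows from
\[
\sum_{m\ge0}\frac{(1+m)^{1-2/n}}{(\mu+|\tau-m|)(\mu+\tau+m)}\le C\sum_{m\ge0}(\mu+|\tau-m|)^{-1-2/n}\le C\mu^{-2/n}.
\]
This remark is not used below.
\end{rem}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Let $(\psi_m)$ be an orthonormal basis of $L^2(M)$ with $A\psi_m=\omega_m^2\psi_m$. The functions $e_{j,m}=(2\pi)^{-1/2}e^{ijx_1}\psi_m(x')$, $j\in\Z$, form an orthonormal basis of $L^2(\T^n)$, and
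\[
H_0(\theta_\tau)e_{j,m}=\sigma_{j,m}e_{j,m},\qquad \sigma_{j,m}=\Big(j+\frac12+i\tau\Big)^2+\omega_m^2 .
\]
For $u=\sum u_{j,m}e_{j,m}$, the sum $\sum(1+j^2+\omega_m^2)|u_{j,m}|^2$ is comparable to $\|u\|^2_{H^1(\T^n)}$. Hence
\[
\|u\|_\tau^2:=\sum_{j,m}|\sigma_{j,m}|\,|u_{j,m}|^2
\]
is finite and continuous on $H^1(\T^n)$.

\begin{prop}
\label{prop_embed}
There is a constant $C_0$ such that, for $\tau\ge\tau_0$ and $u\in H^1(\T^n)$,
\begin{equation}
\label{eq_embed}
\|u\|_{L^2(\T^n)}^2\le\tau^{-1}\|u\|_\tau^2,\qquad \|u\|_{L^p(\T^n)}^2\le C_0\|u\|_\tau^2 .
\end{equation}
\end{prop}

\begin{proof}
The first bound holds because $|\Im\sigma_{j,m}|=|2j+1|\tau\ge\tau$. For the second, we may assume by density that $u$ is a finite combination of the $e_{j,m}$. Write $u=\sum_je^{ijx_1}u_j(x')$. As $\frac12-\frac1p=\frac1n$, the embedding $H^{1/n}(\T)\subset L^p(\T)$ gives
\[
\|u(\cdot,x')\|_{L^p(\T)}^2\le C\sum_j\big|j+\tfrac12\big|^{2/n}|u_j(x')|^2,\quad x'\in M.
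\]
Take the norm in $L^{p/2}(M)$, and use the triangle inequality and then \eqref{eq_transv} with $\mu=j+\frac12$. The result is
\[
\|u\|_{L^p(\T^n)}^2\le C\sum_j\big|j+\tfrac12\big|^{2/n}\|u_j\|_{L^p(M)}^2\le C_0\|u\|_\tau^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_inj}]
Choose $T>0$ so that $C_0\|V1_{\{|V|>T\}}\|_{L^{n/2}}\le\frac13$, and let $\tau\ge\max(\tau_0,3T)$. Suppose that $u\in H^1(\T^n)$ and $H_0(\theta_\tau)u=-Vu$. This equation holds in $H^{-1}(\T^n)$, since $Vu\in L^{p'}(\T^n)$. We pair it with
\[
v=\sum_{j,m}\frac{\sigma_{j,m}}{|\sigma_{j,m}|}\,u_{j,m}e_{j,m}\in H^1(\T^n),
\]
which satisfies $\|v\|_\tau=\|u\|_\tau$ and $(H_0(\theta_\tau)u,v)=\|u\|_\tau^2$. H\"older's inequality and \eqref{eq_embed} yield
\[
\|u\|_\tau^2=-(Vu,v)\le\|V1_{\{|V|>T\}}\|_{L^{n/2}}\|u\|_{L^p}\|v\|_{L^p}+T\|u\|_{L^2}\|v\|_{L^2}\le\frac23\|u\|_\tau^2 .
\]
Therefore $u=0$.
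\end{proof}

By Section \ref{sec_conf}, this proves Theorem \ref{thm_main}.

\begin{rem}
The main estimates of \cite{KU} also follow. For smooth $u$, pairing with the same $v$ gives $\|u\|_\tau\le C_0^{1/2}\|H_0(\theta_\tau)u\|_{L^{p'}}$. By \eqref{eq_embed},
\[
\|u\|_{L^p(\T^n)}+\tau^{1/2}\|u\|_{L^2(\T^n)}\le C\|H_0(\theta_\tau)u\|_{L^{p'}(\T^n)},\quad\tau\ge\tau_0.
\]
\end{rem}

\appendix

\section{Sesquilinear forms, the Floquet transform and Thomas's argument}
\label{sec_app}

Nothing in this appendix is new; see \cite[Section XIII.16]{RS}, \cite{BS} and \cite{KU}. Here $g$ is any smooth periodic metric, and the measure is $|g|^{1/2}dx$.

\subsection{The operators}
On a period cell $Q$, split $q$ into a bounded part and a part that is small in $L^{n/2}$. The Sobolev embedding then gives, for each $\eta>0$,
\[
\int_Q|q||u|^2|g|^{1/2}dx\le\eta\|u\|^2_{H^1(Q)}+C_\eta\|u\|^2_{L^2(Q)} .
\]
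Summing over the cells, we see that the form \eqref{eq_form} is closed and sectorial. For the same reason, so is the form
\[
h(\theta)[u,v]=\int_{\T^n}\big(g^{jk}(D_{x_k}+\theta_k)u\,\overline{(D_{x_j}+\overline{\theta_j})v}+qu\overline v\big)|g|^{1/2}dx
\]
on $H^1(\T^n)$, for every $\theta\in\C^n$. The associated operator is \eqref{eq_fibre}. Its resolvent is compact, since $H^1(\T^n)$ embeds compactly in $L^2(\T^n)$.

The difference $H(\theta)-H(0)$ is a first order operator with smooth coefficients, polynomial in $\theta$. So the domain of $H(\theta)$ is independent of $\theta$, and $\theta_1\mapsto H(\theta_1,\theta')$ is an entire family of type (A). If $q$ is real, then $H(\theta)^*=H(\overline\theta)$.

\subsection{The Floquet transform}
By Parseval's identity in $\theta$, the map
\[
(Uu)(\theta,x)=\sum_{m\in2\pi\Z^n}e^{-i\theta\cdot(x+m)}u(x+m)
\]
extends to a unitary operator from $L^2(\R^n)$ onto $L^2((0,1)^n;L^2(\T^n))$. It commutes with multiplication by periodic functions, and $UD_{x_j}=(D_{x_j}+\theta_j)U$. Hence it maps $H^1(\R^n)$ onto $L^2((0,1)^n;H^1(\T^n))$, and
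\[
h[u,v]=\int_{(0,1)^n}h(\theta)[Uu(\theta),Uv(\theta)]\,d\theta .
\]
Take $Uv=b(\theta)\psi(x)$, with $b$ bounded and $\psi$ in a countable dense subset of $H^1(\T^n)$. We find that, for $u$ in the domain of $H$,
\begin{equation}
\label{eq_Floquet}
H(\theta)\,Uu(\theta)=(UHu)(\theta)\quad\text{for almost every }\theta\in(0,1)^n.
\end{equation}
If $q$ is real, \eqref{eq_Floquet} shows that $U(H-i)^{-1}U^{-1}$ acts on the fibres as $(H(\theta)-i)^{-1}$. Then $UF(H)U^{-1}$ acts as $F(H(\theta))$ for every bounded Borel function $F$, see \cite[Theorem XIII.85]{RS}.

\subsection{Thomas's argument}
We use two facts about an entire family $S(z)$ of type (A) with compact resolvents, see \cite[Theorems VII.1.10 and VII.3.9]{Kato_book}.
\begin{itemize}
\item[(a)] For $\lambda\in\C$, the set of $z$ for which $\lambda$ is an eigenvalue of $S(z)$ is either discrete or all of $\C$.
\item[(b)] If $S(z)^*=S(\overline z)$, there is a sequence of real-analytic functions $\lambda_l$ on $(0,1)$ whose values at each $z\in(0,1)$ are the eigenvalues of $S(z)$.
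\end{itemize}

\begin{prop}
\label{prop_Thomas}
Assume that for all $\lambda\in\C$ and $\theta'\in\R^{n-1}$ there is $\theta_1\in\C$ such that $H(\theta_1,\theta')-\lambda$ is injective. Then $H$ has no eigenvalues, and for real $q$ its spectrum is purely absolutely continuous.
\end{prop}

\begin{proof}
By (a), for fixed $\lambda$ and $\theta'$, there are only finitely many $\theta_1\in(0,1)$ for which $\lambda$ is an eigenvalue of $H(\theta_1,\theta')$. If $Hu=\lambda u$, then \eqref{eq_Floquet} and Fubini's theorem give $Uu=0$, and so $u=0$.

Now let $q$ be real, and let $N\subset\R$ be a Borel set of measure zero. Fix $\theta'$ and apply (b). By the previous paragraph, none of the functions $\lambda_l$ is constant. Thus the zeros of $\lambda_l'$ are isolated, and $\lambda_l^{-1}(N)$ has measure zero. It follows that $1_N(H(\theta_1,\theta'))=0$ for almost every $\theta_1\in(0,1)$. By Fubini's theorem, $1_N(H)=0$.
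\end{proof}

\end{document}
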